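# Instance-Optimal Use of Predictions in Online Control

Claude

*Autonomous unpublished manuscript*

## Abstract

We study online Linear Quadratic Regulator control with $k$ predictions of the disturbances, and ask for the minimax dynamic regret of each individual system. For adversarial disturbances in an ellipsoid, a box, or any sum of ellipsoids, we determine this regret within a factor $\pi/2$. The result holds against all nonlinear policies, for every horizon, and for time-varying systems. For boxes, improving the factor is NP-hard. We then show that, for every bounded symmetric disturbance set, model predictive control (MPC) is within a factor $O(\min\{n,\log T\}^2)$ of the minimax regret, where $n$ is the state dimension and $T$ is the horizon. The hidden constant is absolute, and the factor is tight.

## 1 Introduction

This paper determines how much regret is unavoidable when a controller of the system $x_{t+1}=Ax_t+Bu_t+w_t$ pays quadratic costs and sees the next $k$ disturbances. Yu, Shi, Chung, Yue and Wierman [1] proved that MPC has dynamic regret $O(\|F^k\|^2T+1)$, where $F$ is the optimal closed-loop matrix. They also exhibited a scalar system on which every policy has regret $\Omega(\|F^k\|^2(T-k))$. For a given system, these results do not say what the best regret is or how close MPC comes to it. The constants depend on the system, and even the rate $\|F^k\|^2$ can be too pessimistic.

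Later work has taken two directions. The first extends the upper bound for MPC to delayed or inexact information, time-varying systems, general costs and constraints [2–5]. The second designs regret-optimal controllers for disturbances of bounded *total energy*, with or without predictions [6–8]. In that model Sabag et al. [7] showed, for $k=0$, that the optimal regret is a squared Hankel norm and that nonlinear policies do not help. Their lower bound spends the whole energy budget on one burst, so it does not transfer to the model of [1], where each $w_t$ is bounded separately.

For such stagewise bounds, the closest result is due to Didier, Sieber and Zeilinger [9]. They give a semidefinite program for ellipsoidal disturbance sets with a $2/\pi$ guarantee. Their proof rounds the quadratic form of a fixed linear policy, so it bounds the regret of the best *linear* policy. Nonlinear policies cannot be ignored here, as the work of Mannini and Rawlings [10] on the related minimax cost problem illustrates.

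To our knowledge, three questions have remained open in the stagewise model:

1. *What is the minimax regret of a given system, over all policies with $k$ predictions?*
2. *By what factor can MPC exceed it?*
3. *How many predictions does a given system need for bounded regret?*

**Main contributions.** For the first question, we give a semidefinite program whose value $U$ satisfies
$$\tfrac2\pi\,U\le {Reg_k^A}^*\le U$$
whenever the disturbance set is a sum of ellipsoids (Theorem 4.1). For a time-invariant system and the unit ball, $U=\sigma_k^2(T-k-O(1))$ with an explicit Hankel norm $\sigma_k$.

For the second question, we prove that
$$Reg^A(\mathsf{MPC}_k)\le \tfrac{\pi}{2}\min\{2n,\;1+\log_2(T-k)\}^2\;{Reg_k^A}^*$$
for every system and every bounded symmetric disturbance set (Theorem 4.4). There is no additive term and no stability assumption. The factor is tight up to an absolute constant (Theorem 4.5), so MPC can be worse than our policy by a factor of order $n^2$. For the worst case over stochastic disturbances, the best factor depending only on $n$ is exactly $4n^2$.

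For the third question, we find the required number of predictions up to an additive constant (Corollary 4.6).

The upper bound by $U$ is a weighted Nehari argument in the spirit of [7, 9]. The two new ingredients are a causal version of the Gaussian rounding of Grothendieck and Nesterov [11, 12], which works against every policy, and a norm inequality for triangular matrices (Lemma 2.2).

## 2 Background and model

The state $x_t\in\mathbb R^n$ and control $u_t\in\mathbb R^d$ obey
$$x_{t+1}=A_tx_t+B_tu_t+w_t,\qquad J=\sum_{t=0}^{T-1}\big(x_t^\top Q_tx_t+u_t^\top R_tu_t\big)+x_T^\top Q_fx_T ,$$
where $Q_t,Q_f\succeq0$ and $R_t\succ0$. The matrices and $x_0$ are known. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_*$ for the nuclear norm, and $\mathbb B$ for the Euclidean unit ball.

We call the system *time-invariant* if the matrices do not depend on $t$, the pair $(A,B)$ is stabilizable, and $(A,Q)$ is detectable. This is the setting of [1]. In that case $P$ is the stabilizing solution of the algebraic Riccati equation, $\Sigma=R+B^\top PB$, and $F=A-B\Sigma^{-1}B^\top PA$.

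### 2.1 Predictions and disturbances

Fix $0\le k<T$ and put
$$N=T-k,\qquad \kappa=\min\{2n,\;1+\log_2N\}.$$
A policy with $k$ predictions chooses $u_t$ as an arbitrary function of $w_0,\dots,w_{t+k-1}$.

In the adversarial setting, each $w_t$ lies in a nonempty bounded set $\Omega$. In the stochastic setting, policies are measurable, and the joint law $\mathcal W$ belongs to the class $\mathcal P_m$ of laws with $\mathbb E\|w_t\|^2\le m$ for all $t$. By Cauchy–Schwarz, this is the same as the correlation bound assumed in [1].

### 2.2 Model predictive control

Starting from $P_T=Q_f$, define
$$\Sigma_t=R_t+B_t^\top P_{t+1}B_t,\quad K_t=\Sigma_t^{-1}B_t^\top P_{t+1}A_t,\quad F_t=A_t-B_tK_t,\quad P_t=Q_t+A_t^\top P_{t+1}F_t .$$
For $t\le r$ let
$$D_{t,r}=\Sigma_t^{-1/2}B_t^\top F_{t+1}^\top\cdots F_r^\top P_{r+1},$$
where an empty product is the identity.

At time $t$, the policy $\mathsf{MPC}_k$ minimizes the cost up to time $t'=\min\{t+k,T\}$ with terminal weight $P_{t'}$ and applies the first control. That control is
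$$u_t^{\mathsf{MPC}}=-K_tx_t-\Sigma_t^{-1/2}\sum_{r=t}^{t'-1}D_{t,r}w_r.\tag{1}$$
For $k=0$ we take (1) as the definition. For a time-invariant system with $Q_f=P$, this is the algorithm of [1]. Other terminal costs change its regret by only an additive constant (Lemma C.2).

### 2.3 Dynamic regret

The regret on a disturbance sequence is $J(u,w)-\min_{u'}J(u',w)$. We write $Reg^A$ for its supremum over $\Omega^T$ and $Reg^S$ for its expectation under $\mathcal W$. The infima of these over all policies with $k$ predictions are ${Reg_k^A}^*$ and ${Reg_k^S}^*$.

Let $\omega_r=w_{r+k}$ for $0\le r<N$. Let $G$ be the $N\times N$ block upper triangular matrix with $G_{t,r}=D_{t,r+k}$ for $t\le r$. For a block matrix $M$, the *corner* $M^{[s]}$ keeps the blocks with $t\le s\le r$ and sets the others to zero. The following identity is known in several forms [2, 3, 13].

**Proposition 2.1.** *Write a policy as $u_t=u_t^{\mathsf{MPC}}-\Sigma_t^{-1/2}\hat y_t$, with (1) evaluated at the current state, and let $\hat y=(\hat y_0,\dots,\hat y_{N-1})$. Its regret is*
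$$\|G\omega-\hat y\|^2+\sum_{t\ge N}\|\hat y_t\|^2 .$$
*Every corner of $G$ has rank at most $n$.*

We always take $\hat y_t=0$ for $t\ge N$. The disturbances $w_0,\dots,w_{k-1}$ do not appear in $G\omega$, so we may fix them. The problem becomes a prediction game: estimate $(G\omega)_t$ from $\omega_0,\dots,\omega_{t-1}$. MPC always predicts zero.

Given matrices $E=(E_1,\dots,E_q)$ with $n$ rows, let $\tilde G$ have blocks $\tilde G_{t,(r,j)}=G_{t,r}E_j$. Corners of $\tilde G$ refer to the time index $r$. Define
$$U(E)=\min_{\mu\ge0}\Big\{\sum_{r,j}\mu_{r,j}\;:\;(\tilde G^{[s]})^\top\tilde G^{[s]}\preceq\operatorname{diag}(\mu_{r,j}I)\ \text{ for }0\le s<N\Big\}.\tag{2}$$
This is a semidefinite program of polynomial size. We write $U(I)$ for the case $q=1$, $E_1=I$.

The program sees only the corners of $G$, while the regret of MPC involves all of $G$. The next lemma connects the two.

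**Lemma 2.2.** *Every $N\times N$ block upper triangular matrix $M$, with blocks of any sizes, satisfies*
$$\|M\|\le2\max_s\|M^{[s]}\|_*\qquad\text{and}\qquad\|M\|\le(1+\log_2N)\max_s\|M^{[s]}\| .$$

For Toeplitz matrices, the first inequality is the Enns–Glover bound by twice the sum of the Hankel singular values [14, 15]. For rank-one corners it is Muckenhoupt's weighted Hardy inequality [16]. We have not found the general statement in the literature. Our proof slices along anti-diagonals, as in the time-invariant argument of [17], after a separate change of time on each axis. The second inequality is the classical dyadic bound [18].

## 3 Stochastic disturbances

We begin with the stochastic setting, where the program (2) is exact.

**Optimal policy.** The first result is in the familiar form "a Gaussian law is least favorable and a linear policy is optimal"; compare [19, 20].

**Theorem 3.1.** *For every system,*
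$$\max_{\mathcal W\in\mathcal P_m}{Reg_k^S}^*=m\,U(I).$$
*A single linear policy, which does not know $\mathcal W$, has expected regret at most $mU(I)$ under every $\mathcal W\in\mathcal P_m$.*

For a time-invariant system put $D_i=\Sigma^{-1/2}B^\top(F^\top)^iP$, and let $\sigma_k$ be the norm of the Hankel operator $\mathcal H_k=(D_{k+i+j})_{i,j\ge0}$. Explicitly,
$$\sigma_k=\|Z^{1/2}(F^\top)^k\Pi^{1/2}\|,\qquad Z=FZF^\top+B\Sigma^{-1}B^\top,\qquad \Pi=F^\top\Pi F+P^2 .\tag{3}$$
At $k=0$, the number $\sigma_k^2$ is the energy-bounded regret of [7].

**Theorem 3.2.** *For a time-invariant system with $Q_f=P$, there is a constant $\tau$, independent of $k$ and $T$, such that*
$$\sigma_k^2(T-k-\tau)\le U(I)\le\sigma_k^2(T-k).$$

By (3), $\sigma_k=O(\|F^k\|)$, but $\sigma_k$ can be much smaller. For example, let $A=\operatorname{diag}(0.99,0)$, $B=(0,1)^\top$, $Q=I$ and $R=1$. Then $\|F^k\|=0.99^k$, while $\sigma_k=0$ for all $k\ge1$.

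**Model predictive control.** Lemma 2.2 bounds the loss from using MPC.

**Theorem 3.3.** *For every system,*
$$\sup_{\mathcal W\in\mathcal P_m}Reg^S(\mathsf{MPC}_k)\le\kappa^2\max_{\mathcal W\in\mathcal P_m}{Reg_k^S}^*.$$

Here $\kappa^2\le4n^2$, and Theorem 4.5 shows that $4n^2$ cannot be replaced by any smaller number.

## 4 Adversarial disturbances

The Gaussian law behind Theorem 3.1 is unbounded, so an adversary confined to $\Omega$ cannot use it. Rounding it into $\Omega$ produces a process that nonlinear policies may predict better than linear ones. We show that the total loss is nevertheless at most a factor $\pi/2$.

**Optimal policy.** Sums of ellipsoids include all centered ellipsoids, boxes and zonotopes.

**Theorem 4.1 (Main result).** *Let $\Omega=E_1\mathbb B+\dots+E_q\mathbb B$. For every system and all $k<T$,*
$$\frac2\pi\,U(E)\le{Reg_k^A}^*\le U(E).$$
*The upper bound is achieved by a policy computed by semidefinite programming, which is linear when $\Omega$ is an ellipsoid or a box. For an arbitrary bounded set $\Omega=-\Omega$, there is a linear policy with regret at most $\frac\pi2 n\,{Reg_k^A}^*$.*

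The proof builds a Gaussian process adapted to time and moves each $\omega_r$ to the extreme point of $\Omega$ in the direction of that process. The prediction error is then tested against Gaussian variables that the controller has not yet had any chance to observe.

**Corollary 4.2.** *For a time-invariant system with $Q_f=P$ and $\Omega=\mathbb B$,*
$$\frac2\pi\,\sigma_k^2(T-k-\tau)\le{Reg_k^A}^*\le\sigma_k^2(T-k),\qquad Reg^A(\mathsf{MPC}_k)\le\kappa^2\sigma_k^2(T-k).$$
*For any other $Q_f\succeq 0$, with MPC using the terminal weight $P$, the same bounds hold up to an additive constant independent of $k$ and $T$.*

Every bounded set lies in a ball and $\sigma_k=O(\|F^k\|)$, so this contains the main adversarial bound of [1, Theorem 5.5]. It also replaces the single hard instance of [1, Theorem 5.6] by a lower bound for every system.

**Proposition 4.3.** *Fix $k$ and consider time-invariant systems with $\Omega=[-1,1]^n$. The constant $2/\pi$ in Theorem 4.1 is the best possible. For every $\varepsilon>0$, it is NP-hard to approximate ${Reg_k^A}^*$ within a factor $\pi/2-\varepsilon$.*

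**Model predictive control.** The next theorem needs no assumption on the shape of $\Omega$.

**Theorem 4.4 (Main result).** *For every system, all $k<T$, and every bounded set $\Omega=-\Omega$,*
$$Reg^A(\mathsf{MPC}_k)\le\frac\pi2\,\kappa^2\,{Reg_k^A}^*\le2\pi n^2\,{Reg_k^A}^* .$$
*If $\Omega$ is not symmetric, fix any $\bar w\in\Omega$ and let MPC use $\bar w$ in place of zero for the unseen disturbances. The bounds then hold with an extra factor $4$.*

Some recentering is necessary. If $\Omega$ is a single nonzero point, the minimax regret is zero, while plain MPC generally has positive regret.

**Theorem 4.5.** *Fix $n\ge1$ and $k\ge0$, and let $\Omega=\mathbb B$. In each case below there is a time-invariant system with $Q_f=P$ and $U(I)>0$, and a constant disturbance sequence in $\mathbb B$, on which MPC has the stated regret.*

*(a) For every $\varepsilon>0$: at least $(4n^2-\varepsilon)\,U(I)$, for all sufficiently large $T$.*

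*(b) For every $N\ge8$: at least $\frac1{40}\min\{n,\lfloor\log_4(N/2)\rfloor\}^2\,U(I)$.*

Since ${Reg_k^A}^*\le U(I)$, the worst ratio between MPC and the best policy is $\Theta(\min\{n,1+\log N\}^2)$. The hard systems have $n$ widely separated time scales, as in the classical extremal examples for the Enns–Glover bound. The errors of MPC add up across these scales, and those of the optimal policy do not.

To count predictions, take a minimal realization $D_i=\bar C\bar F^i\bar B$. Let $\rho_*\le\rho(F)$ be the spectral radius of $\bar F$, and let $\nu$ be the size of its largest Jordan block among eigenvalues of modulus $\rho_*$.

**Corollary 4.6.** *Consider a time-invariant system with $\rho_*>0$ and a bounded set $\Omega$ whose convex hull has nonempty interior. As $T\to\infty$ with $k=k(T)$, the minimax regret stays bounded if and only if*
$$k\ge\frac{\log T+2(\nu-1)\log\log T}{2\log(1/\rho_*)}-O(1).$$
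*The same holds for MPC with terminal weight $P$.*

If $\rho_*=0$, then $\sigma_n=0$ and $n$ predictions suffice.

**Remark 4.7 (Inexact predictions).** Suppose the controller holds forecasts of all remaining disturbances. After each step $s$, an adversary revises them by $\delta_s=(\delta_{s,r})_{r\ge s}$, chosen from a bounded symmetric set, and the revised forecast of $w_s$ is its true value. If MPC plans with the current forecasts, its error at time $t$ in identity (4) below is $\sum_{s\ge t}\sum_{r\ge s}D_{t,r}\delta_{s,r}$. This is again a triangular prediction game with corners of rank at most $n$. The proof of Theorem 4.4 uses nothing else, so its bound holds in this model with $N=T$.

## 5 Concluding remarks

MPC is near-optimal on every individual system, with a loss that depends only on the dimension and the horizon. A linear policy removes almost all of this loss for the usual disturbance sets.

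Several questions remain. The best adversarial factor for MPC that depends only on $n$ lies between $4n^2$ and $2\pi n^2$, and we do not know its exact value. We have shown that $\pi/2$ is sharp for boxes, but not for balls. For general symmetric sets, we do not know whether linear policies are within an absolute constant of optimal. Finally, our arguments use quadratic costs and known matrices, so they do not cover the broader models of [4, 5].

## A Proofs of Section 2

### A.1 Proof of Proposition 2.1

Fix $w$. Define $v_T=0$, $\psi_t=P_{t+1}w_t+v_{t+1}$ and $v_t=F_t^\top\psi_t$. Unrolling the recursion gives
$$\Sigma_t^{-1/2}B_t^\top\psi_t=\sum_{r\ge t}D_{t,r}w_r .$$
Let $V_t(x)=x^\top P_tx+2v_t^\top x$. Completing the square in $u$ gives
$$x^\top Q_tx+u^\top R_tu+V_{t+1}(A_tx+B_tu+w_t)=V_t(x)+\big\|\Sigma_t^{1/2}(u+K_tx)+\Sigma_t^{-1/2}B_t^\top\psi_t\big\|^2+c_t,$$
where $c_t$ depends only on $w$. Sum over $t$. An offline controller can make every square vanish, so
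$$J-\min J=\sum_{t=0}^{T-1}\Big\|\Sigma_t^{1/2}(u_t+K_tx_t)+\sum_{r\ge t}D_{t,r}w_r\Big\|^2.\tag{4}$$
Applied to the subproblem on $[t,t']$ with terminal weight $P_{t'}$, identity (4) proves (1). Substituting the policy into (4) proves the regret formula.

For $t\le s\le r$ we have
$$D_{t,r}=\big(\Sigma_t^{-1/2}B_t^\top F_{t+1}^\top\cdots F_s^\top\big)\big(F_{s+1}^\top\cdots F_r^\top P_{r+1}\big).$$
Hence every corner of $G$ factors through $\mathbb R^n$. ∎

### A.2 Proof of Lemma 2.2

Take unit vectors $x=(x_t)$ and $z=(z_r)$. Put
$$a_t=\sum_{i<t}\|x_i\|^2,\qquad b_r=\sum_{i<r}\|z_i\|^2,\qquad I_t=[a_t,a_{t+1}),\qquad J_r=[b_r,b_{r+1}).$$
For $c\in[0,2]$, let $\ell_{t,r}(c)$ be the length of $I_t\cap(c-J_r)$. Then
$$\sum_r\ell_{t,r}(c)\le\|x_t\|^2,\qquad\sum_t\ell_{t,r}(c)\le\|z_r\|^2,\qquad\int_0^2\ell_{t,r}(c)\,dc=\|x_t\|^2\|z_r\|^2 .$$
Define a block matrix $Y(c)$ by
$$Y_{t,r}(c)=\ell_{t,r}(c)\,\frac{x_tz_r^\top}{\|x_t\|^2\|z_r\|^2},$$
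with value zero if $x_t=0$ or $z_r=0$. Then $\int_0^2Y(c)\,dc=xz^\top$. Also $\|Y(c)\|\le1$, because Cauchy–Schwarz and the row and column bounds give
$$|\xi^\top Y(c)\zeta|\le\sum_{t,r}\ell_{t,r}(c)\frac{\|\xi_t\|}{\|x_t\|}\frac{\|\zeta_r\|}{\|z_r\|}\le\|\xi\|\|\zeta\| ,$$
where the sum is over pairs with $\ell_{t,r}(c)>0$.

The sequence $a_s+b_s$ is nondecreasing from $0$ to $2$. Choose $s<N$ with $a_s+b_s\le c\le a_{s+1}+b_{s+1}$. If $t\le r$ and $\ell_{t,r}(c)>0$, then
$$a_t+b_t\le a_t+b_r<c<a_{t+1}+b_{r+1}\le a_{r+1}+b_{r+1},$$
which forces $t\le s\le r$. Since $M$ is upper triangular,
$$\operatorname{tr}\big(M^\top Y(c)\big)=\operatorname{tr}\big((M^{[s]})^\top Y(c)\big)\le\|M^{[s]}\|_* .$$
Integrating over $c$ gives $x^\top Mz\le2\max_s\|M^{[s]}\|_*$.

For the second inequality take $s=\lfloor N/2\rfloor$. The matrix $M-M^{[s]}$ consists of two upper triangular diagonal parts, on the indices below $s$ and above $s$. Each has at most $\lfloor N/2\rfloor$ block rows, and its corners are submatrices of corners of $M$. Induction on $N$ finishes the proof. ∎

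## B Proofs of Section 3

The first three lemmas hold for any block upper triangular $G$ whose corners have rank at most $n$. In (2) we allow the matrices $E_{r,j}$ to depend on $r$, and we write $U$ for the value. A predictor $\hat y$ is *causal* if $\hat y_t$ depends only on $\omega_0,\dots,\omega_{t-1}$.

### B.1 Three lemmas

**Lemma B.1.** *Let $\mu$ be optimal in (2). There is a strictly block lower triangular matrix $L$ such that, for every $z=(z_{r,j})$,*
$$\|\tilde Gz-Lz\|^2\le\sum_{r,j}\mu_{r,j}\|z_{r,j}\|^2\qquad\text{and}\qquad\|\tilde Gz\|^2\le\kappa^2\sum_{r,j}\mu_{r,j}\|z_{r,j}\|^2 .$$

*Proof.* The minimum in (2) is attained, since the program is feasible and its sublevel sets are compact. Let $\Lambda=\operatorname{diag}(\mu_{r,j}I)$. If $\mu_{r,j}=0$, the constraint with $s=r$ forces block column $(r,j)$ of $\tilde G$ to vanish. Set the same column of $M$ to zero, and divide the other columns of $\tilde G$ by $\sqrt{\mu_{r,j}}$. Then $\tilde G=M\Lambda^{1/2}$, and every corner of $M$ has norm at most $1$ and rank at most $n$.

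Lemma 2.2 gives $\|M\|\le\kappa$, which is the second bound.

Arveson's distance formula [21] states that the minimum of $\|M-L'\|$ over strictly block lower triangular $L'$ equals $\max_s\|M^{[s]}\|$. Take a minimizer, which is found by a semidefinite program, and put $L=L'\Lambda^{1/2}$. This gives the first bound. ∎

A *test family* consists of independent centered Gaussian vectors $\eta^0,\dots,\eta^{N-1}$, where $\eta^s$ is supported on the block rows $t\le s$ and $\sum_s\mathbb E\|\eta^s\|^2=1$. Given a test family, put
$$p=\sum_s(G^{[s]})^\top\eta^s .$$
The block $p_r$ depends only on $\eta^0,\dots,\eta^r$.

**Lemma B.2.** *Let each $\omega_r$ be a square-integrable function of $p_r$. Then every measurable causal predictor satisfies*
$$\big(\mathbb E\|G\omega-\hat y\|^2\big)^{1/2}\ge\sum_r\mathbb E\langle p_r,\omega_r\rangle .$$

*Proof.* We may assume that $\hat y$ is square-integrable. Let $\eta=\sum_s\eta^s$, so that $\mathbb E\|\eta\|^2=1$. The block $\eta_t=\sum_{s\ge t}\eta^s_t$ is centered and independent of $\hat y_t$, which is a function of $\eta^0,\dots,\eta^{t-1}$. Hence $\mathbb E\langle\eta,\hat y\rangle=0$.

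Next,
$$\mathbb E\langle\eta,G\omega\rangle=\sum_s\sum_{t\le s}\sum_r\mathbb E\langle\eta_t^s,G_{t,r}\omega_r\rangle .$$
The terms with $r<s$ vanish, because $\omega_r$ is then independent of $\eta^s$. The remaining terms sum to $\sum_s\mathbb E\langle\eta^s,G^{[s]}\omega\rangle=\mathbb E\langle p,\omega\rangle$. Apply Cauchy–Schwarz to $\mathbb E\langle\eta,G\omega-\hat y\rangle$. ∎

**Lemma B.3.** *Some test family satisfies*
$$\sum_{r,j}\big(\mathbb E\|E_{r,j}^\top p_r\|^2\big)^{1/2}\ge\sqrt U.$$

*Proof.* The covariances $W=(W_s)$ of test families form a compact convex set. For positive weights $\theta_{r,j}$ summing to one, put $\Theta=\operatorname{diag}(\theta_{r,j}I)$ and
$$f(W,\theta)=\sum_{r,j}\frac{\mathbb E\|E_{r,j}^\top p_r\|^2}{\theta_{r,j}}=\sum_s\operatorname{tr}\big(W_s\,\tilde G^{[s]}\Theta^{-1}(\tilde G^{[s]})^\top\big).$$
For fixed $\theta$, the maximum over $W$ is $\gamma=\max_s\|\tilde G^{[s]}\Theta^{-1/2}\|^2$. The vector $\mu=\gamma\theta$ is feasible in (2), so $\gamma\ge U$.

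The function $f$ is continuous, linear in $W$ and convex in $\theta$. Since $W$ ranges over a compact convex set, Sion's minimax theorem [22] gives a single $W$ with $\inf_\theta f(W,\theta)\ge U$. Finally, $\inf_\theta\sum_ia_i/\theta_i=(\sum_i\sqrt{a_i})^2$ for nonnegative $a_i$. ∎

### B.2 Proofs of Theorems 3.1 and 3.3

Take $E=I$ and $z=\omega$ in Lemma B.1, and take expectations. Under every $\mathcal W\in\mathcal P_m$, the linear policy $\hat y=L\omega$ has expected regret at most $mU(I)$, and MPC has expected regret at most $\kappa^2mU(I)$.

For the lower bound take the family of Lemma B.3. Set $w_0=\dots=w_{k-1}=0$ and
$$\omega_r=\sqrt m\,p_r\big/\big(\mathbb E\|p_r\|^2\big)^{1/2},$$
with $\omega_r=0$ if the denominator vanishes. This law belongs to $\mathcal P_m$. By Lemma B.2, every policy has expected regret at least $mU(I)$ under it. ∎

### B.3 Proof of Theorem 3.2

We have $\mathcal H_k=\mathcal O(F^\top)^k\mathcal R$, where $\mathcal O$ has block rows $\Sigma^{-1/2}B^\top(F^\top)^i$ and $\mathcal R$ has block columns $(F^\top)^jP$. Since $\mathcal O^\top\mathcal O=Z$ and $\mathcal R\mathcal R^\top=\Pi$, formula (3) follows.

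If all $D_i$ vanish, the theorem is trivial. Otherwise, in a minimal realization the corresponding outer factors are injective and surjective. So there are constants $c_1,c_2>0$ with
$$c_1\|\bar F^k\|\le\sigma_k\le c_2\|\bar F^k\|\qquad\text{for all }k\ge0.\tag{5}$$
In particular $\sigma_{k+j}\le(c_2/c_1)\|\bar F^j\|\sigma_k$. Put $\tau=4(c_2/c_1)\sum_{j\ge1}\|\bar F^j\|$, which is finite.

Since $Q_f=P$, we have $G_{t,r}=D_{k+r-t}$. Up to reversing the rows, the nonzero part of $G^{[s]}$ is the top-left $(s+1)\times(N-s)$ block submatrix of $\mathcal H_k$. Hence $\mu_r=\sigma_k^2$ is feasible, which proves the upper bound.

For the lower bound take a unit vector $a=(a_0,a_1,\dots)$ with $\|\mathcal H_ka\|=\sigma_k$. Let $a^s_r=a_{r-s}$ for $s\le r<N$, and $a_r^s=0$ for $r<s$. Every feasible $\mu$ satisfies
$$\sum_s\|G^{[s]}a^s\|^2\le\sum_s\sum_{r\ge s}\mu_r\|a_{r-s}\|^2\le\sum_r\mu_r .$$
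The rows of $\mathcal H_k$ omitted from $G^{[s]}$ form $\mathcal H_{k+s+1}$, and the omitted columns form $\mathcal H_{k+N-s}$. Therefore $\|G^{[s]}a^s\|\ge\sigma_k-\sigma_{k+s+1}-\sigma_{k+N-s}$, and so
$$\|G^{[s]}a^s\|^2\ge\sigma_k^2-2\sigma_k(\sigma_{k+s+1}+\sigma_{k+N-s}).$$
Summing over $s$ gives $U(I)\ge\sigma_k^2(N-\tau)$. ∎

## C Proofs of Section 4

For nonempty bounded sets $\Omega_0,\dots,\Omega_{N-1}$, define
$$\operatorname{val}(\Omega_0,\dots,\Omega_{N-1})=\inf_{\hat y\text{ causal}}\ \sup_{\omega_r\in\Omega_r}\|G\omega-\hat y\|^2 .$$
By Proposition 2.1, ${Reg_k^A}^*=\operatorname{val}(\Omega,\dots,\Omega)$. The value is monotone in the sets. It is also unchanged when they are translated, since the predictor can add a known vector. Let $h_\Omega(p)=\sup_{w\in\Omega}\langle p,w\rangle$.

### C.1 Proof of Theorem 4.1

**Lemma C.1.** *If $h_{\Omega_r}(p)\ge\sum_j\|E_{r,j}^\top p\|$ for all $r$ and $p$, then $\operatorname{val}(\Omega_0,\dots,\Omega_{N-1})\ge\frac2\pi U$.*

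*Proof.* Every centered Gaussian vector $g$ satisfies
$$\mathbb E\|g\|\ge\sqrt{2/\pi}\,\big(\mathbb E\|g\|^2\big)^{1/2}.\tag{6}$$
To see this, normalize so that $\|g\|^2=\sum_i\alpha_i\xi_i^2$, with standard normal $\xi_i$ and $\sum_i\alpha_i=1$. Concavity of the square root gives $\|g\|\ge\sum_i\alpha_i|\xi_i|$, and $\mathbb E|\xi_i|=\sqrt{2/\pi}$.

Take the test family of Lemma B.3. Let $\omega_r$ maximize $\langle p_r,\cdot\rangle$ over a finite $\varepsilon$-net of $\Omega_r$, with ties broken in a fixed order. Then $\langle p_r,\omega_r\rangle\ge h_{\Omega_r}(p_r)-\varepsilon\|p_r\|$. The sequence $\omega$ takes finitely many values, so every predictor is measurable as a function of it. By Lemma B.2, inequality (6) and Lemma B.3, every causal predictor satisfies
$$\sup_\omega\|G\omega-\hat y\|\ge\sum_{r,j}\mathbb E\|E_{r,j}^\top p_r\|-\varepsilon\sum_r\mathbb E\|p_r\|\ge\sqrt{2U/\pi}-\varepsilon\sum_r\mathbb E\|p_r\| .$$
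Let $\varepsilon\to0$. ∎

For $\Omega=\sum_jE_j\mathbb B$ we have $h_\Omega(p)=\sum_j\|E_j^\top p\|$, so Lemma C.1 gives the lower bound of the theorem.

For the upper bound, the policy writes each observed disturbance as $\omega_r=\sum_jE_jz_{r,j}$ with $\|z_{r,j}\|\le1$, and predicts $\hat y=Lz$. This is causal, and Lemma B.1 bounds the regret by $U(E)$. For an ellipsoid or a box, $z_r$ can be chosen linear in $\omega_r$.

For an arbitrary symmetric $\Omega$, John's ellipsoid theorem, applied in the span of $\Omega$, gives a matrix $E$ with
$$E\mathbb B\subseteq\overline{\operatorname{conv}}\,\Omega\subseteq\sqrt n\,E\mathbb B.$$
The linear policy for $\sqrt nE\mathbb B$ has regret at most $nU(E)$. Lemma C.1 gives ${Reg_k^A}^*\ge\frac2\pi U(E)$. ∎

### C.2 Proof of Corollary 4.2

For $Q_f=P$, combine Theorems 3.2 and 4.1 with the second bound of Lemma B.1. The case of other terminal costs is the following lemma.

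**Lemma C.2.** *Fix a time-invariant system, $x_0$ and a bounded set $\Omega$. Replacing the terminal cost $P$ by $Q_f\succeq0$ changes ${Reg_k^A}^*$, and the regret of MPC with terminal weight $P$, by at most a constant independent of $k$ and $T$.*

*Proof.* Under stabilizability and detectability, the Riccati iteration converges to $P$ from every positive semidefinite initial value. So, for either terminal cost, $F_t\to F$ as $T-t\to\infty$. In a norm in which $F$ is a strict contraction, all but boundedly many $F_t$ are uniformly strict contractions. Hence the products $F_r\cdots F_{t+1}$ and the matrices $D_{t,r}$ decay geometrically in $r-t$, uniformly in $T$.

It follows that all the targets $(G\omega)_t$ lie in a fixed ball. It also follows that any controls whose corrections $\hat y_t$ lie in that ball keep $\|x_T\|$ below a fixed constant. This covers MPC and the offline optimum. It covers the minimax problem too, since projecting $\hat y_t$ onto the ball does not increase the regret.

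On all such control sequences, for either terminal cost, the two total costs differ by at most a constant $C$. So the offline optima differ by at most $C$, and the regrets differ by at most $2C$. ∎

### C.3 Proof of Proposition 4.3

We first give a way to construct systems. Take $F$ with $\|F\|<1$, any $B$, and $R\succ0$ large enough that
$$Q=I-F^\top F-F^\top BR^{-1}B^\top F\succ0 .$$
Put $K=R^{-1}B^\top F$, $A=F+BK$ and $Q_f=I$. Then $B^\top A=(R+B^\top B)K$ and $Q+K^\top RK+F^\top F=I$. So the system is time-invariant, with $P=I$, closed-loop matrix $F$, and
$$D_i=(R+B^\top B)^{-1/2}B^\top(F^\top)^i.\tag{7}$$

Given a rational matrix $M$ with $n$ columns, take $F=\frac12I$, $B=M^\top$, and $R=\beta I-MM^\top$ with $\beta=2\operatorname{tr}(M^\top M)+1$. Then $M^\top R^{-1}M\prec I$, so $Q\succ0$. Let $T=k+1$. The matrix $G$ is the single block $\beta^{-1/2}2^{-k}M$, and by symmetry the best prediction is zero. Up to the common factor $\beta^{-1}4^{-k}$,
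$${Reg_k^A}^*=\max_{z\in[-1,1]^n}\|Mz\|^2,\qquad U=\min\Big\{\sum_j\mu_j:M^\top M\preceq\operatorname{diag}(\mu)\Big\}.$$
These are the little Grothendieck problem and the dual of its semidefinite relaxation. The infimum of their ratio is $2/\pi$ [11]. It is NP-hard to approximate $\max_z\|Mz\|$ within a factor $\sqrt{2/\pi}+\varepsilon$ [23, Theorem 1.3]. Both claims follow. ∎

### C.4 Proof of Theorem 4.4

Fix $\omega\in\Omega^N$. Consider the game with two-point sets $\Omega_r=\{\omega_r,-\omega_r\}\subseteq\Omega$. Let $U_\omega$ be the value of (2) for the single-column matrices $E_{r,1}=\omega_r$.

Lemma B.1, with every $z_{r,1}=1$, gives $\|G\omega\|^2\le\kappa^2U_\omega$. Since $h_{\Omega_r}(p)=|\omega_r^\top p|$, Lemma C.1 gives
$$\frac2\pi U_\omega\le\operatorname{val}(\Omega_0,\dots,\Omega_{N-1})\le{Reg_k^A}^* .$$
The regret of MPC on $\omega$ is $\|G\omega\|^2$, so the first claim follows.

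For general $\Omega$, the recentered MPC predicts $\hat y=G(\bar w,\dots,\bar w)$. Its regret is $4\|Gv\|^2$, where $v_r=(\omega_r-\bar w)/2$. The set $\{v_r,-v_r\}$ is a translate of $\{\omega_r,\bar w\}\subseteq\Omega$. So the same argument gives $\|Gv\|^2\le\frac\pi2\kappa^2{Reg_k^A}^*$. ∎

### C.5 Proof of Theorem 4.5

Let $\beta\ge4$, $\epsilon_j=\beta^{-j}$ and $1\le\ell\le n$. Use the construction (7) with $F=\operatorname{diag}(1-\epsilon_1,\dots,1-\epsilon_n)$, $B=(1,\dots,1)^\top$ and a large scalar $R$. Define $v\in\mathbb R^n$ by
$$v_j=2\epsilon_j(1-\epsilon_j)^{-k}\sqrt{R+n}\quad(j\le\ell),\qquad v_j=0\quad(j>\ell).$$
Then
$$g_i:=D_{k+i}v=\sum_{j\le\ell}2\epsilon_j(1-\epsilon_j)^i .$$

*The Hankel norm.* The matrix $(g_{i+i'})_{i,i'\ge0}$ equals $\sum_{j\le\ell}f_jf_j^\top$, where $f_j=\big(\sqrt{2\epsilon_j}(1-\epsilon_j)^i\big)_{i\ge0}$. Its norm is that of the Gram matrix
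$$\langle f_j,f_{j'}\rangle=\frac{2\sqrt{\epsilon_j\epsilon_{j'}}}{\epsilon_j+\epsilon_{j'}-\epsilon_j\epsilon_{j'}} .$$
The diagonal entries are at most $2\beta/(2\beta-1)$, and the other entries are at most $2\beta^{-|j-j'|/2}$. By the row-sum bound, the norm is at most
$$\vartheta_\beta=\frac{2\beta}{2\beta-1}+\frac4{\sqrt\beta-1}.$$

*Passing to the unit ball.* For $\delta>0$ let $S=vv^\top/\|v\|+\delta I$, and change variables by $x=Sx'$ and $w=Sw'$. The new system is time-invariant, its terminal cost equals its Riccati solution, and $D_i'=D_iS$. For any $\vartheta>\vartheta_\beta$, a small enough $\delta$ gives $\sigma_k\le\vartheta$ for the new system. Hence $U(I)\le\vartheta^2N$ for every $N$. Also $U(I)>0$, because $G\neq0$.

*The regret of MPC.* Take $w_t'=v/\|v\|$ for all $t$, so that $Sw'_t=(1+\delta/\|v\|)v$. The error of MPC at time $t<N$ is at least
$$\sum_{i<N-t}g_i=2\sum_{j\le\ell}\big(1-(1-\epsilon_j)^{N-t}\big)\ge2\ell\big(1-e^{-(N-t)\beta^{-\ell}}\big).\tag{8}$$

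For (a), take $\ell=n$. By (8), the regret is at least $(4n^2-o(1))N$ as $N\to\infty$. Since $\vartheta_\beta\to1$ as $\beta\to\infty$, we can choose $\vartheta$ as close to $1$ as needed.

For (b), take $\beta=4$, so that $\vartheta_\beta=36/7$, and choose $\vartheta=5.5$. Let $\ell=\min\{n,\lfloor\log_4(N/2)\rfloor\}$. At least $N/2$ times $t$ satisfy $N-t\ge N/2\ge4^\ell$. By (8), the regret is at least
$$2(1-e^{-1})^2\ell^2N\ge\frac{\ell^2\vartheta^2N}{40}\ge\frac{\ell^2\,U(I)}{40}.$$

A constant sequence in $\mathbb B$ defines a law in $\mathcal P_1$. So both parts also apply to Theorem 3.3. ∎

### C.6 Proof of Corollary 4.6

By Lemma C.2 we may take $Q_f=P$. The set $\Omega$ lies in a ball, and its convex hull contains a ball. Lemmas B.1 and C.1, translation invariance and Theorem 3.2 therefore give constants $c,C>0$ with
$$c\,\sigma_k^2(T-k-\tau)\le{Reg_k^A}^*\le Reg^A(\mathsf{MPC}_k)\le C\sigma_k^2T .$$
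By (5) and the Jordan form, $\sigma_k=\Theta(k^{\nu-1}\rho_*^k)$.

Let $k_T$ be the fraction in the statement. For each fixed integer $j$ and all large $T$, the choice $k=\lceil k_T\rceil+j$ gives $\sigma_k^2T=\Theta(\rho_*^{2j})$, with constants independent of $j$.

Since $\sigma_k$ is nonincreasing in $k$, both regrets are bounded when $k\ge k_T-O(1)$. Conversely, suppose $k-k_T\to-\infty$ along a subsequence. Since ${Reg_k^A}^*$ is nonincreasing in $k$, for every fixed $j\ge 0$ it eventually exceeds a fixed multiple of $\rho_*^{-2j}$ along that subsequence. So both regrets are unbounded. ∎
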